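\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\LL{{\mathcal L}}

\begin{document}

\title{\bf A short proof of the boundary Harnack principle for fractional Laplacian perturbed by non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\LL^b=\Delta^{\alpha/2}+\mathcal S^b$, where $\mathcal S^b$ is a non-local operator of order $\beta<\alpha$ with a bounded measurable coefficient $b(x,z)$ that is even in $z$. Under a two-sided bound on the jump kernel, Chen, Ren and Yang proved a uniform boundary Harnack principle for $\LL^b$ on $\kappa$-fat open sets. We derive this theorem directly from Dynkin's formula and the L\'evy system. The process is stopped at its first jump longer than a fixed fraction of its distance to the boundary of a ball, and one explicit barrier controls the stopped process. The proof uses no Green function or heat kernel estimate, no Harnack inequality and no iteration. It applies to all open sets and all radii.
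\end{abstract}

\section{Introduction}

Fix $d\ge 1$ and $0<\beta<\alpha<2$. To a bounded measurable function $b(x,z)$ on $\R^d\times\R^d$ that is even in $z$ we attach the kernel
$$
J^b(x,x+z):=\frac{\mathcal A(d,-\alpha)}{|z|^{d+\alpha}}+\frac{\mathcal A(d,-\beta)\,b(x,z)}{|z|^{d+\beta}}
$$
and the operator
\begin{equation}\label{e:L}
\LL^bf(x):=\frac12\int_{\R^d}\big(f(x+z)+f(x-z)-2f(x)\big)J^b(x,x+z)\,dz .
\end{equation}
Here $\mathcal A(d,-\gamma)>0$ is the normalizing constant of $\Delta^{\gamma/2}$, so that $\LL^b=\Delta^{\alpha/2}+\mathcal S^b$ with $\mathcal S^b$ of order $\beta$. When $J^b\ge0$, Chen and Wang \cite{CW} showed that $\LL^b$ generates a conservative Feller process $X^b$. In general $X^b$ is neither symmetric nor a L\'evy process.

The boundary Harnack principle (BHP) compares two non-negative harmonic functions in an open set near a part of the complement where both vanish. For $\Delta^{\alpha/2}$ it is due to Bogdan \cite{Bo} on Lipschitz domains, to Song and Wu \cite{SW} on $\kappa$-fat open sets, and to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1} on all open sets. See \cite{KSV} for a class of rotationally symmetric L\'evy processes, and \cite{BKK2,CW2,CW3} for processes that have a dual. For $\LL^b$ it is the first main result of Chen, Ren and Yang \cite[Theorem 1.3]{CRY}. Their proof combines a comparison of the Green functions of $\LL^b$ and $\Delta^{\alpha/2}$ in small balls, Riesz's formula for the Poisson kernel, and a uniform Harnack inequality for mixed stable processes.

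Two later proofs need neither duality nor Green functions. Ros-Oton and Serra \cite{RS} gave a short comparison argument for viscosity solutions of stable-like equations in non-divergence form. It starts from the two halves of the Harnack inequality, one of which is the local maximum principle of Caffarelli and Silvestre \cite{CS2}, and its constant depends on the size of a ball inside the open set. Cao and Chen \cite{CC} proved the BHP, with a constant independent of the open set, for a large class of jump processes on metric measure spaces. Their key exit probability estimate comes from the box method.

In this paper we give a proof that needs none of these intermediate results. One stopping time and one barrier yield both the upper and the lower bound for a harmonic function. The gradient estimates that form the second subject of \cite{CRY} are not considered here.

We turn to the precise statement. Write $B(x,r)$ for the open ball with center $x$ and radius $r$, $a\wedge b:=\min\{a,b\}$, and $\tau_U:=\inf\{t>0:X^b_t\notin U\}$.

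\begin{defi}\rm
A Borel function $u:\R^d\to[0,\infty)$ is \emph{regular harmonic} in an open set $U$ with respect to $X^b$ if $u(x)=\E_x[u(X^b_{\tau_U});\tau_U<\infty]$ for all $x\in U$.
\end{defi}

The hypothesis on $b$ is that of \cite{CRY}.

\medskip
\noindent\textbf{Assumption 1.} The function $b(x,z)$ is even in $z$, and there are $M_1,M_2\ge1$ and $\eps_0\in[0,1]$ such that $\|b\|_\infty\le M_1$ and
$$
M_2^{-1}J^{\eps_0}(|x-y|)\le J^b(x,y)\le M_2J^{\eps_0}(|x-y|)\qquad\hbox{for }x\ne y,
$$
where $J^{\eps_0}(s):=\mathcal A(d,-\alpha)s^{-d-\alpha}+\eps_0\mathcal A(d,-\beta)s^{-d-\beta}$.

\begin{thm}[Uniform boundary Harnack principle]\label{BHP}
Under Assumption 1, there is a constant $C_1=C_1(d,\alpha,M_2)\ge1$ with the following property. Let $D\subset\R^d$ be open, $z_0\in\R^d$ and $r>0$. If $u,v\ge0$ are regular harmonic in $D\cap B(z_0,2r)$ with respect to $X^b$ and vanish on $B(z_0,2r)\setminus D$, then
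$$
u(x)v(y)\le C_1\,u(y)v(x)\qquad\hbox{for }x,y\in D\cap B(z_0,r).
$$
Moreover, $v$ is either identically zero or strictly positive on $D\cap B(z_0,r)$. In the second case $u(x)/v(x)\le C_1u(y)/v(y)$ there.
\end{thm}

This contains \cite[Theorem 1.3]{CRY}, where $d\geq 2$, $D$ is $\kappa$-fat, $z_0\in\partial D$, $r$ is small, and the constant may also depend on $\beta$, $\kappa$ and $M_1$. That fatness is unnecessary for operators of this type is known from \cite{CC}. Our contribution is the proof.

The idea is as follows. Call a jump \emph{long} if it exceeds $\eta$ times the current distance to $\partial B(z_0,2r)$. Let $T$ be the first time at which the process makes a long jump or leaves $D\cap B(z_0,2r)$. For small $\eta$, a barrier shows that short jumps cannot carry the process to $\partial B(z_0,2r)$ by time $T$. So only long jumps contribute to $u(x)=\E_xu(X^b_T)$, and the L\'evy system expresses their contribution through a kernel with no singularity on the diagonal. It turns out to be comparable to $\E_xT$ times a weighted integral of $u$ that does not depend on $x$.

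Several ingredients have precedents. Factorizations of this form, and the use of Dynkin's formula to produce the mean exit time, come from \cite{BKK1,KSV,BKK2}. A weighted integral over the whole space is the normalization used in \cite{RS}. The closest earlier idea is that of Bogdan, Kumagai and Kwa\'snicki \cite{BKK2}, who obtain a bounded reproducing kernel by stopping the process before it approaches the boundary of a ball. They do so with a multiplicative functional, under assumptions of duality and a Green function bound. Separating short jumps from long ones goes back to Meyer \cite{Me}; see \cite{BBCK,Ma} for its use in the study of Harnack inequalities. A negative power of the distance to a sphere is a standard weight in proofs of the Harnack inequality, as in \cite{CS1}. What appears to be new is to stop at a jump threshold proportional to that distance, which makes the weight a supersolution near the sphere.

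Section \ref{S:2} lists the properties of $X^b$ that we use, Section \ref{S:3} contains the proof, and Section \ref{S:4} gives examples. The constants $C_1,C_2,\dots$ keep their values throughout, while $c_1,c_2,\dots$ are local to each proof. All of them depend only on $d$, $\alpha$ and $M_2$.

\section{Preliminaries}\label{S:2}

Write $X$, $J$, $\LL$, $j$ and $M$ for $X^b$, $J^b$, $\LL^b$, $J^{\eps_0}$ and $M_2$. The process $X$ is a conservative Hunt process, and stopping times refer to its augmented filtration. We use only three further properties.

\begin{description}
\item[(H1)] $J(x,x+z)=J(x,x-z)$ and $M^{-1}j(|z|)\le J(x,x+z)\le Mj(|z|)$, where $j$ is positive, $\int_{|z|>1}j(|z|)\,dz<\infty$, and
\begin{equation}\label{e:j}
j(\lambda s)\le j(s)\le\lambda^{d+\alpha}j(\lambda s)\qquad\hbox{for }s>0,\ \lambda\ge1 .
\end{equation}

\item[(H2)] (L\'evy system.) For every stopping time $\sigma$ and every Borel function $F\ge0$ on $\R^d\times\R^d$ that vanishes on the diagonal,
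$$
\E_x\sum_{0<t\le\sigma}F(X_{t-},X_t)=\E_x\int_0^\sigma\!\!\int_{\R^d}F(X_t,y)J(X_t,y)\,dy\,dt .
$$

\item[(H3)] (Dynkin's formula.) For $f\in C_c^\infty(\R^d)$ and every stopping time $\sigma$ with $\E_x\sigma<\infty$,
$$
\E_xf(X_\sigma)=f(x)+\E_x\int_0^\sigma\LL f(X_t)\,dt .
$$
\end{description}

Property (H1) follows from Assumption 1, because $0<\beta<\alpha$. By \cite[Theorem 1.3]{CW}, $X^b$ satisfies (H2) and solves the martingale problem for $\LL^b$ on the Schwartz functions. Since $\LL^b f$ is bounded for $f\in C_c^\infty(\R^d)$, optional stopping gives (H3).

These properties are invariant under scaling. For $z_0\in\R^d$, $r>0$ and $\theta:=1/(r^dj(r))$, the process $r^{-1}(X_{\theta t}-z_0)$ satisfies (H1)--(H3) with the same $M$, once $J(x,y)$ and $j(s)$ are replaced by
$$
J(z_0+rx,z_0+ry)/j(r)\qquad\hbox{and}\qquad j(rs)/j(r),
$$
and $\LL$ is defined from the new kernel as in \eqref{e:L}. The map $u\mapsto u(z_0+r\,\cdot)$ carries regular harmonic functions to regular harmonic functions. So it suffices to prove Theorem \ref{BHP} for conservative Hunt processes satisfying (H1)--(H3), with
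$$
z_0=0,\qquad r=1,\qquad j(1)=1 .
$$
We keep this normalization until the theorem is proved.

By \eqref{e:j}, $j(|z|)\le j(s)(s/|z|)^{d+\alpha}$ for $|z|\le s$, and the reverse inequality holds for $|z|\ge s$. Integrating, we get a constant $C_2$ such that for all $x\in\R^d$ and $s>0$,
\begin{equation}\label{e:mom}
\int_{|z|\le s}|z|^2J(x,x+z)\,dz\le C_2s^{d+2}j(s),\qquad
\int_{|z|>s}J(x,x+z)\,dz\ge C_2^{-1}s^dj(s).
\end{equation}

\section{Boundary Harnack principle}\label{S:3}

Let $B:=B(0,2)$ and $U:=D\cap B$. For a parameter $\eta\in(0,1/2]$, put
$$
\delta(x):=\max\{2-|x|,0\},\qquad \rho(x):=\eta\,\delta(x).
$$
Then $\rho\le1$, and
\begin{equation}\label{e:half}
\delta(y)\ge\delta(x)/2\qquad\hbox{whenever }|y-x|\le\rho(x).
\end{equation}
We say that $X$ makes a \emph{long jump} at time $t>0$ if $|X_t-X_{t-}|>\rho(X_{t-})$. Define the stopping time
$$
T:=\inf\{t>0:\ X_t\notin U\ \hbox{ or $X$ makes a long jump at time $t$}\}
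$$
and the operator
$$
Nf(x):=\int_{|y-x|>\rho(x)}f(y)J(x,y)\,dy,\qquad x\in B.
$$
Note that $\rho$, $T$ and $N$ depend on $\eta$. The constants $C_i$ and $c_i$ do not.

For a stopping time $\sigma\le T$, let $H_\sigma$ be the event that $0<\sigma<\infty$ and $X$ makes a long jump at time $\sigma$. There is no long jump before $T$. Hence (H2), with $F(x,y)=f(y)\mathbf 1_{\{|y-x|>\rho(x)\}}$, gives
\begin{equation}\label{e:long}
\E_x[f(X_\sigma);H_\sigma]=\E_x\int_0^\sigma Nf(X_t)\,dt\qquad\hbox{for }x\in U\hbox{ and Borel }f\ge0 .
\end{equation}
By \eqref{e:mom} with $s=1$ we have $N1\ge C_2^{-1}$. Take $f=1$ and $\sigma=T$ in \eqref{e:long}. Since $T>0$ by the right continuity of paths, we get
\begin{equation}\label{e:T}
0<\E_xT\le C_2\qquad\hbox{for }x\in U .
\end{equation}

For $f\in C^2(B)$ and $x\in B$, let
$$
\LL_0f(x):=\frac12\int_{|z|\le\rho(x)}\big(f(x+z)+f(x-z)-2f(x)\big)J(x,x+z)\,dz-f(x)\,N1(x).
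$$
Since $J(x,x+z)$ is even in $z$, we have $\LL f=\LL_0f+Nf$ on $B$ for $f\in C_c^\infty(\R^d)$.

Our barrier is $w:=\chi\,\delta^{-d}$ on $B$. Here $\chi:\R^d\to[0,1]$ is a fixed smooth function that equals $0$ on $B(0,1)$ and $1$ outside $B(0,3/2)$.

\begin{lemma}\label{L:barrier}
There are constants $\eta_0=\eta_0(d,\alpha,M)\in(0,1/2]$ and $C_3$ such that for every $\eta\in(0,\eta_0]$,
$$
\LL_0w(x)+\eta^{d+2}j(\rho(x))\le C_3\qquad\hbox{for }x\in B .
$$
\end{lemma}

\begin{proof}
The second derivatives of $w$ are bounded by a constant times $\delta^{-d-2}$. So Taylor's formula, \eqref{e:half} and \eqref{e:mom} give, on $B$,
$$
\LL_0w\le c_1\delta^{-d-2}\rho^{d+2}j(\rho)-C_2^{-1}w\,\rho^dj(\rho)
=\big(c_1\eta^2-C_2^{-1}\chi\big)\eta^dj(\rho).
$$
Choose $\eta_0\le 1/2$ with $(c_1+1)\eta_0^2\le C_2^{-1}$. Where $\delta\le1/2$ we have $\chi=1$, and so $\LL_0w+\eta^{d+2}j(\rho)\le0$. Where $\delta>1/2$ we have $j(\rho)\le j(\eta/2)\le(2/\eta)^{d+2}$ by \eqref{e:j}, and so $\LL_0w+\eta^{d+2}j(\rho)\le(c_1+1)2^{d+2}$.
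\end{proof}

\begin{lemma}\label{L:stop}
Let $\eta\in(0,\eta_0]$ and $x\in U$. Then
\begin{equation}\label{e:occ}
\eta^{d+2}\,\E_x\int_0^Tj(\rho(X_t))\,dt\le w(x)+C_3\E_xT ,
\end{equation}
and $X_T\in B\setminus U$ holds $\P_x$-a.s.\ on $H_T^c$.
\end{lemma}

\begin{proof}
For $n\ge2$ with $1/n<\delta(x)$, let $\sigma_n:=T\wedge\inf\{t>0:\delta(X_t)\le1/n\}$. Then $\delta(X_t)>1/n$ for $t<\sigma_n$, so by \eqref{e:half},
\begin{equation}\label{e:inside}
\delta(X_{\sigma_n})\ge1/(2n)\qquad\hbox{on }H_{\sigma_n}^c .
\end{equation}
Take a non-negative $f\in C_c^\infty(\R^d)$ that equals $w$ on $\{\delta\ge1/(2n)\}$. By \eqref{e:half} again, $\LL f-Nf=\LL_0f=\LL_0w$ on $\{\delta>1/n\}$. Apply (H3) and \eqref{e:long} to $f$ and $\sigma_n$. All terms are finite because $f$ and $\LL f$ are bounded, and subtraction gives
$$
\E_x\big[w(X_{\sigma_n});H_{\sigma_n}^c\big]=w(x)+\E_x\int_0^{\sigma_n}\LL_0w(X_t)\,dt .
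$$
On $\{\sigma_n<T\}$ there is no long jump at $\sigma_n$, and $\delta(X_{\sigma_n})\le 1/n$, so that $w(X_{\sigma_n})\ge n^d$. Thus Lemma \ref{L:barrier} yields
$$
n^d\,\P_x(\sigma_n<T)+\eta^{d+2}\,\E_x\int_0^{\sigma_n}j(\rho(X_t))\,dt\le w(x)+C_3\E_xT .
$$
The right side is finite and $\sigma_n$ increases with $n$. Hence, almost surely, $\sigma_n=T$ for all large $n$. Monotone convergence now gives \eqref{e:occ}, and \eqref{e:inside} shows that $X_T\in B$ a.s.\ on $H_T^c$.

Finally, $X_T\notin U$ on $H_T^c$. Otherwise, by right continuity, the path would stay in $U$ and make no long jump during some interval $[T,T+h)$, contrary to the definition of $T$.
\end{proof}

For a Borel function $u\ge0$ on $\R^d$, put
$$
\Lambda(u):=\int_{\R^d}u(y)\,j(2+|y|)\,dy .
$$

\begin{thm}\label{T:fact}
There are constants $\eta_1=\eta_1(d,\alpha,M)\in(0,\eta_0]$ and $C_4\geq 1$ such that the following holds for $\eta=\eta_1$. If $u\ge0$ is regular harmonic in $U$ and vanishes on $B\setminus U$, then
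$$
C_4^{-1}\Lambda(u)\,\E_xT\le u(x)\le C_4\,\Lambda(u)\,\E_xT\qquad\hbox{for }x\in U\cap B(0,1).
$$
\end{thm}

\begin{proof}
Let $u_n(x):=\E_x[(u\wedge n)(X_{\tau_U});\tau_U<\infty]$ for $x\in U$, and $u_n:=u\wedge n$ off $U$. These functions satisfy the hypotheses and increase to $u$. By monotone convergence we may therefore assume that $u$ is bounded, so that $\Lambda(u)<\infty$.

Let $\eta\in(0,\eta_0]$ and $x\in U$. Since $T\le\tau_U$, the strong Markov property gives $u(x)=\E_xu(X_T)$. By Lemma \ref{L:stop}, $u(X_T)=0$ a.s.\ on $H_T^c$. Hence, by \eqref{e:long},
\begin{equation}\label{e:rep}
u(x)=\E_x\int_0^TNu(X_t)\,dt\qquad\hbox{for }x\in U .
\end{equation}
It remains to estimate $Nu$ on $B$.

\smallskip
\emph{Upper bound.} For $x\in B$ and $|y-x|>\rho(x)$, \eqref{e:j} gives
$$
j(|y-x|)\le5^{d+\alpha}j(\rho(x))\,j(2+|y|).
$$
Indeed, if $|y|\le3$, then $j(|y-x|)\le j(\rho(x))$ and $j(2+|y|)\ge5^{-d-\alpha}$. If $|y|>3$, then $|y-x|\ge(2+|y|)/5$ and $j(\rho(x))\ge1$. Thus $Nu\le c_1\Lambda(u)j(\rho)$ on $B$. By \eqref{e:rep} and \eqref{e:occ},
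\begin{equation}\label{e:up}
u(x)\le c_1\eta^{-d-2}\Lambda(u)\big(w(x)+C_3\E_xT\big)\qquad\hbox{for }x\in U .
\end{equation}
Since $w=0$ on $B(0,1)$, this is the required upper bound once $\eta$ is fixed.

\smallskip
\emph{Lower bound.} First use \eqref{e:up} with $\eta=\eta_0$. Since $w\le\delta^{-d}$, $\E_xT\le C_2$, $\delta\le2$ and $u=0$ on $B\setminus U$, we get
\begin{equation}\label{e:sup}
u\le c_2\Lambda(u)\,\delta^{-d}\qquad\hbox{on }B .
\end{equation}
This inequality does not involve $\eta$. Now let $\eta\in(0,\eta_0]$ be arbitrary again, and let $x\in B$. We have $MJ(x,y)\ge j(2+|y|)$ and $j(2+|y|)\le1$. So by \eqref{e:sup} and \eqref{e:half},
\begin{align*}
M\,Nu(x)&\ge\Lambda(u)-\int_{|y-x|\le\rho(x)}u(y)\,dy\\
&\ge\Lambda(u)-c_3\Lambda(u)\,\rho(x)^d\delta(x)^{-d}=(1-c_3\eta^d)\Lambda(u).
\end{align*}
Fix $\eta=\eta_1\in(0,\eta_0]$ with $c_3\eta_1^d\le1/2$. Then \eqref{e:rep} gives $u(x)\ge(2M)^{-1}\Lambda(u)\E_xT$ for all $x\in U$.
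\end{proof}

\noindent\textbf{Proof of Theorem \ref{BHP}.}
Normalize as in Section \ref{S:2}, and let $x,y\in D\cap B(0,1)$. Apply Theorem \ref{T:fact} to $u$ and to $v$. The time $T$ is the same for both, and $\Lambda(u)$, $\Lambda(v)$ are finite by the lower bound and \eqref{e:T}. Hence
$$
u(x)v(y)\le C_4^2\,\Lambda(u)\Lambda(v)\,\E_xT\,\E_yT\le C_4^4\,u(y)v(x).
$$
The same theorem and \eqref{e:T} show that on $D\cap B(0,1)$ the function $v$ vanishes if $\Lambda(v)=0$ and is strictly positive otherwise. \qed

\begin{remark}\rm
The uniform Harnack inequality \cite[Theorem 3.4]{CRY}, which is an input to the original proof, is the case $D=\R^d$, $v\equiv1$ of Theorem \ref{BHP}. To see that $1$ is regular harmonic in a ball, apply (H2) and \eqref{e:mom} to the jumps longer than its diameter. As in \eqref{e:T}, the exit time has finite mean.
\end{remark}

\section{Examples}\label{S:4}

\begin{example}\rm
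If $b$ is even in $z$ and $K^{-1}\le b\le K$, then Assumption 1 holds with $\eps_0=1$ and $M_1=M_2=K$. If $b\equiv\eps\in[0,1]$, it holds with $\eps_0=\eps$ and $M_1=M_2=1$. So the operators $\Delta^{\alpha/2}+\eps\Delta^{\beta/2}$ satisfy the BHP on all open sets and at all scales, with a constant that depends only on $d$ and $\alpha$.
\end{example}

\begin{example}\rm
The proof does not use the fact that $\LL^b$ is a perturbation of $\Delta^{\alpha/2}$. Let $J(x,x+z)=a(x,z)|z|^{-d-\alpha}$, where $a$ is measurable, even in $z$, and $M^{-1}\le a\le M$. These are the kernels of \cite{RS}. Then (H1) holds, and the conclusion of Theorem \ref{BHP} is valid for every conservative Hunt process that satisfies (H2) and (H3) with this kernel. Such operators are also treated in \cite{CC}.
\end{example}

\end{document}
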